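\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An elementary comparison of the Bergman and Teichm\"uller metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a closed Riemann surface $R$ of genus $g\ge2$. Its Teichm\"uller
space Teich$(R)$ is biholomorphic to a domain of complex dimension
$n=3g-3$. We write $\|\cdot\|_T$ for the Teichm\"uller metric and
$\|\cdot\|_B$ for the Bergman metric. Chen [4] proved that they are
equivalent, by combining McMullen's K\"ahler metric, the
Takhtajan--Teo potential and $L^2$ estimates for $\bar\partial$. A
shorter proof is due to Liu, Sun and Yau [10, \S2] and to Yeung [14],
[15]. They place the Bers embedding between two balls, using the
theorems of Kraus--Nehari [12] and Ahlfors--Weill [1], and compare the
Bergman metric with the Carath\'eodory and Kobayashi metrics. Royden's
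theorem [13] then identifies the Kobayashi metric with the
Teichm\"uller metric. This is the simplest proof known to us. Here we
give a more elementary proof of the following

\bigskip

\textbf{Theorem 1.1.} \emph{Every tangent vector $v$ of
${\rm Teich}(R)$ satisfies}
$$
\tfrac13\,\|v\|_T\le\|v\|_B\le 6^{3g-2}\,\|v\|_T .
$$

\bigskip

We keep the two balls of [10], [14], but need neither of the two
substantial theorems behind that argument. Royden's theorem is not
used, and the Carath\'eodory and Kobayashi metrics do not appear. The
Ahlfors--Weill theorem is usually proved by solving the Schwarzian
differential equation, gluing two maps along the circle, and showing by
approximation and a covering argument that the result is a
homeomorphism. We replace all this by one observation. At a given
point, the Bers map is three times a Laurent coefficient of the
solution of the Beltrami equation. For a harmonic Beltrami
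differential, \emph{every nonlinear term in the Neumann series of this
coefficient vanishes by rotational symmetry}.

From Teichm\"uller theory we quote only the solution of the Beltrami
equation and the construction of the complex structure. All the
uniform estimates are proved below, from Gronwall's area theorem, the
mean value property and Cauchy's estimate.

\bigskip

\textbf{Remark.} The statements in Section 3 are classical, and so is
the proof of Proposition 3.1$(i)$. What we offer is the proof of
Proposition 3.1$(ii)$ and the short route to Theorem 1.1. The action of
the Beurling transform on Fourier modes is well known (cf.\ [3], [5]).
We have not seen it used for the Ahlfors--Weill theorem, though we have
not consulted the alternative proof of that theorem in
[11, \S3.8.5]. Section 4 streamlines the estimates of [10], [15] by
working with sup-norm balls, as Hu and Miyachi [7] do for the Bergman
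kernel. Its lower bound is the argument of Lu Qi-Keng and Hahn
(cf.\ [6]). The boundary estimates in [4, Theorem 1.2] are not treated
here.

\section{Background from Teichm\"uller theory}

The material of this section can be found in [2, Chapter 5] and
[8, Chapters 6, 7].

\bigskip

Let $\Delta$ be the unit disc and $\|\cdot\|$ the norm of
$L^\infty(\Delta)$. Elements of $L^\infty(\Delta)$ are extended by zero
to ${\bf C}$. An automorphism $A$ of $\Delta$ acts on them
isometrically by
$$
A^*\mu=(\mu\circ A)\,\overline{A'}/A' .
$$
We call $\mu\in L^\infty(\Delta)$ \emph{harmonic} if
$\mu=(1-|z|^2)^2\,\overline{\phi}$ with $\phi$ holomorphic on $\Delta$.
Since $1-|A|^2=(1-|z|^2)|A'|$, the action preserves harmonicity.

Let $X=\Delta/\Gamma$ be a point of Teich$(R)$. Denote by $B(X)$ the
space of $\Gamma$-invariant $\mu\in L^\infty(\Delta)$, and by $H(X)$
its $n$-dimensional subspace of harmonic elements. Solving the Beltrami
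equation gives a holomorphic map $p$ from the open unit ball of $B(X)$
onto Teich$(R)$, with $p(0)=X$. We write $[\mu]=dp_0(\mu)$. Every
tangent vector at $X$ has this form, and the \emph{Teichm\"uller metric}
is the quotient norm
\begin{equation}
\|v\|_T=\inf\{\|\mu\|:\mu\in B(X),\ [\mu]=v\}.
\end{equation}
By the Hahn--Banach theorem, this is the same as the norm dual to the
$L^1$ norm on holomorphic quadratic differentials.

\bigskip

The \emph{Beurling transform} is the isometry of $L^2({\bf C})$ given by
$$
\Pi h(z)=-\frac1\pi\,{\rm p.v.}\!\int_{\bf C}
\frac{h(\zeta)}{(z-\zeta)^2}\,dA(\zeta).
$$
For $\|\mu\|<1$, the principal solution of $w_{\bar z}=\mu w_z$ is the
quasiconformal homeomorphism
$$
w^\mu(z)=z+\frac1\pi\int_\Delta\frac{h(\zeta)}{z-\zeta}\,dA(\zeta),
\qquad h=\sum_{k\ge0}(\mu\Pi)^k\mu ,
$$
where the series converges in $L^2$. Thus $w^\mu$ is univalent on
$|z|>1$, and there $w^\mu(z)=z+b(\mu)/z+O(|z|^{-2})$ with
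\begin{equation}
b(\mu)=\frac1\pi\sum_{k\ge0}\int_\Delta(\mu\Pi)^k\mu\;dA .
\end{equation}

The function $f_\mu(z)=1/w^\mu(1/z)$ is meromorphic and univalent on
$\Delta$. Let $Sf=(f''/f')'-\frac12(f''/f')^2$ be the Schwarzian
derivative. We write the \emph{Bers map} as
$$
\Phi(\mu)(z)=-\tfrac12(1-|z|^2)^2\,(Sf_\mu)(\bar z),\qquad z\in\Delta .
$$
The change from $Sf_\mu$ to $\Phi(\mu)$ is complex linear, and lets us
compare $\Phi(\mu)$ with $\mu$ directly. The complex structure of
Teich$(R)$ is described by the following

\bigskip

\textbf{Theorem 2.1.} (Bers) \emph{For each $X\in{\rm Teich}(R)$ there
is a biholomorphic map $\beta_X$ of ${\rm Teich}(R)$ onto a domain
$\Omega_X\subset H(X)$ such that $\beta_X\circ p=\Phi$ on the open unit
ball of $B(X)$. In particular $\beta_X(X)=0$.}

\bigskip

No information about the size of $\Omega_X$ is assumed.

\section{Harmonic Beltrami differentials}

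The next proposition involves no group, and its proof is independent of
Theorem 2.1. Part $(i)$ is the Kraus--Nehari bound and part $(ii)$ is
the Ahlfors--Weill identity.

\bigskip

\textbf{Proposition 3.1.} \emph{Let $\mu\in L^\infty(\Delta)$ with
$\|\mu\|<1$. Then $(i)$ $\|\Phi(\mu)\|\le3$; $(ii)$ $\Phi(\mu)=\mu$ if
$\mu$ is harmonic.}

\bigskip

\emph{Proof.} Let $A\in{\rm Aut}(\Delta)$. The maps $w^{A^*\mu}$ and
$w^\mu\circ A$ have the same Beltrami coefficient on the sphere. Hence
$f_{A^*\mu}=M\circ f_\mu\circ\tilde A$, where $M$ is a M\"obius map and
$\tilde A(z)=1/A(1/z)=\overline{A(\bar z)}$. The chain rule for the
Schwarzian gives
$$
\Phi(A^*\mu)=A^*\Phi(\mu).
$$
As $A(0)$ can be any point of $\Delta$, it is enough to check $(i)$ and
$(ii)$ at $z=0$. There $f_\mu(z)=z-b(\mu)z^3+\cdots$, so
$Sf_\mu(0)=-6b(\mu)$ and
\begin{equation}
\Phi(\mu)(0)=3\,b(\mu).
\end{equation}
The area theorem gives $|b(\mu)|\le1$, which proves $(i)$.

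For $(ii)$, say that $h\in L^2({\bf C})$ has \emph{frequency} $m$ if
$h(e^{i\theta}z)=e^{im\theta}h(z)$ for all $\theta$. The substitution
$\zeta\mapsto e^{i\theta}\zeta$ in the definition of $\Pi$ shows that
$\Pi h$ then has frequency $m-2$. Let $E_m$ be the closed span of the
functions of frequency at most $m$. Equivalently, $h\in E_m$ if its
Fourier coefficients of index greater than $m$ vanish on almost every
circle $|z|=r$. We have $\Pi E_m\subset E_{m-2}$.

On $\Delta$, a harmonic $\mu$ has the form
$$
\mu(z)=(1-|z|^2)^2\,(c_0+c_1\bar z+c_2\bar z^2+\cdots),
$$
and the series converges uniformly on each circle $|z|=r<1$. Hence
$\mu\in E_0$ and $\mu E_m\subset E_m$. It follows that
$(\mu\Pi)^k\mu\in E_{-2k}$. For $k\ge1$ this function therefore has
mean zero on almost every circle, so only the term $k=0$ survives in
(2). By (3),
$$
\Phi(\mu)(0)=\frac3\pi\int_\Delta\mu\,dA
=\frac{3c_0}\pi\int_\Delta(1-|z|^2)^2\,dA=c_0=\mu(0).
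$$
This proves $(ii)$. \hfill$\Box$

\bigskip

Put $D_r=\{\nu\in H(X):\|\nu\|<r\}$.

\bigskip

\textbf{Corollary 3.2.} \emph{We have
$D_1\subset\Omega_X\subset\overline{D_3}$. If $v$ is a tangent vector at
$X$ and $\nu=d\beta_X(v)\in H(X)$, then}
\begin{equation}
\|v\|_T\le\|\nu\|\le3\|v\|_T .
\end{equation}

\bigskip

\emph{Proof.} The two inclusions follow from $(ii)$ and $(i)$
respectively. Differentiating $\beta_X(p(t\nu))=t\nu$ at $t=0$ gives
$d\beta_X([\nu])=\nu$. So $[\nu]=v$, and $\|v\|_T\le\|\nu\|$ by (1).
Now let $\mu\ne0$ be any element of $B(X)$ with $[\mu]=v$. The map
$t\mapsto\Phi(t\mu)$ is holomorphic on $|t|<1/\|\mu\|$, is bounded by
$3$, and has derivative $\nu$ at $0$. Cauchy's estimate gives
$\|\nu\|\le3\|\mu\|$, and we take the infimum over $\mu$.
\hfill$\Box$

\section{Proof of Theorem 1.1}

Fix $X$ and a tangent vector $v\ne0$ at $X$, and put
$\nu=d\beta_X(v)$. The Bergman metric is a biholomorphic invariant, so
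we may compute $\|v\|_B$ at the origin of $\Omega_X$. It does not depend
on the normalization of Lebesgue measure on $H(X)$, and we choose the
one for which ${\rm vol}(D_r)=r^{2n}$.

Let ${\cal H}$ be the set of holomorphic functions $f$ on $\Omega_X$
with $\int_{\Omega_X}|f|^2\le1$. The Bergman kernel $K$ and the Bergman
metric $\partial\bar\partial\log K$ are given at the origin by the usual
extremal formulas (cf.\ [9])
\begin{align}
K(0)^{1/2}&=\max\{|f(0)|:f\in{\cal H}\},\\
\|v\|_B&=K(0)^{-1/2}\,\sup\{|df_0(\nu)|:f\in{\cal H},\ f(0)=0\}.
\end{align}

\bigskip

\emph{Lower bound.} Let $s\in{\cal H}$ attain the maximum in (5), and
let $\ell$ be a complex linear functional of norm one on $H(X)$ with
$\ell(\nu)=\|\nu\|$. Since $|\ell|\le3$ on $\Omega_X$, the function
$f=\ell s/3$ lies in ${\cal H}$. It vanishes at $0$, and
$|df_0(\nu)|=\frac13\|\nu\|K(0)^{1/2}$. By (6) and (4),
$$
\|v\|_B\ge\tfrac13\|\nu\|\ge\tfrac13\|v\|_T .
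$$

\bigskip

\emph{Upper bound.} Since ${\rm vol}(\Omega_X)\le3^{2n}$, the constant
$3^{-n}$ lies in ${\cal H}$. Hence $K(0)^{-1/2}\le3^n$.

Let $f\in{\cal H}$ and $\eta\in D_{1/2}$. The ball $\eta+D_{1/2}$ is
contained in $\Omega_X$ and has volume $2^{-2n}$. As $D_{1/2}$ is
invariant under multiplication by $e^{i\theta}$, the mean of $f$ over
this ball is $f(\eta)$. The Cauchy--Schwarz inequality then gives
$|f(\eta)|\le2^n$. Applying Cauchy's estimate to $t\mapsto f(t\nu)$ on
$|t|<1/(2\|\nu\|)$, we get $|df_0(\nu)|\le2^{n+1}\|\nu\|$. By (6) and
(4),
$$
\|v\|_B\le3^n\,2^{n+1}\|\nu\|\le6^{n+1}\|v\|_T .
$$
Since $n+1=3g-2$, this proves Theorem 1.1. \hfill$\Box$

\bigskip

\textbf{Remark.} The surface entered the estimates only through the
dimension of $H(X)$. The same proof therefore gives
$\frac13\|v\|_T\le\|v\|_B\le6^{n+1}\|v\|_T$ for surfaces of genus $g$
with $m$ punctures, where $n=3g-3+m\ge1$.

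\end{document}
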